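# Sharp cluster-size asymptotics in supercritical kernel-based spatial random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that the origin lies in a finite cluster of more than $k$ vertices in a kernel-based spatial random graph on a Poisson point process. Jorritsma, Komjáthy and Mitsche found the order of its logarithm in part of the robust regime $\tau<2+\sigma$. We determine this logarithm up to a factor $1+o(1)$ in the whole robust regime, phase boundaries included, and more generally in every supercritical model with a positive long-edge exponent. When long edges dominate, the answer is a nonlocal variational problem. When short edges dominate, the cluster is a spherical droplet, and a further phase transition appears. On one side the droplet has the density of the infinite cluster. On the other side hubs fill it up to the density of the whole vertex set.

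## 1. Introduction

In supercritical Bernoulli percolation on $\mathbb Z^d$, a large finite cluster is a droplet. It has the shape of the Wulff crystal and the density $\theta$ of the infinite cluster, and

$$-\log\mathbb P(k<|\mathcal C(0)|<\infty)\sim \mathsf W\,(k/\theta)^{(d-1)/d},\tag{1.1}$$

where $\mathsf W$ is the surface energy of the crystal of unit volume [1, 3]. Jorritsma, Komjáthy and Mitsche [7] showed that heavy-tailed degrees and long edges can change the exponent in (1.1). Their bounds leave a constant factor undetermined, and for many parameters they do not match in order. Our goal is to

> *find the analogue of (1.1), with its constant, across the phase diagram of these models.*

*Results for a special case.* Continuum scale-free percolation and geometric inhomogeneous random graphs are the case $\sigma=1$ of Definition 1.2 below. Write $\mathsf P_d$ for the perimeter of the ball of unit volume.

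**Theorem 1.1** (Special case of the main result). *Let $\sigma=1$ and $\tau\in(2,3)$, and put $\zeta_{\rm GIRG}=(3-\tau)/(2-(\tau-1)/\alpha)$.*

*(a) If $\zeta_{\rm GIRG}>\max(2-\alpha,\frac{d-1}d)$, then $-\log\mathbb P^0(k<|\mathcal C(0)|<\infty)\sim I_{\rm hh}\,(k/\theta)^{\zeta_{\rm GIRG}}$, with $I_{\rm hh}$ as in Theorem 2.2.*

*(b) If $\frac{d-1}d>\max(2-\alpha,\zeta_{\rm GIRG})$, then $-\log\mathbb P^0(k<|\mathcal C(0)|<\infty)\sim\mathsf T\mathsf P_d\,(k/\rho)^{(d-1)/d}$. Here $\mathsf T$ is the surface tension (2.3), and*

$$\rho=\begin{cases}1,&\text{if }(d-1)(1-1/\alpha)>\max\big(1/\alpha,\,1/(\tau-1)\big),\\ \theta,&\text{otherwise.}\end{cases}$$

Part (a) sharpens the cluster-size estimate of [7, Theorem 1.1]. Part (b) shows that the direct analogue of (1.1) can fail even when its exponent is correct. For example, when $d=2$ and $\tau=5/2$, we have $\rho=\theta$ for $3/2<\alpha\le3$ and $\rho=1$ for $\alpha>3$.

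*New methodology.* The main new step is to determine how much volume a finite cluster must occupy. This is not a concentration estimate, because a few vertices of high mark raise the density at little cost. We compare this cost with the cost of keeping those vertices away from the rest of the graph. The comparison is exact up to and including the transition point.

**Definition 1.2** (Kernel-based spatial random graph, KSRG). Fix $d\ge1$, $\tau\in(2,\infty)$, $\sigma\ge0$, $\alpha\in(1,\infty]$, $\beta>0$ and $p\in(0,1]$. Put $a=\tau-1$. The vertex set $\mathcal V$ is a Poisson process on $\mathbb X=\mathbb R^d\times[1,\infty)$ with intensity $\mu=\mathrm dx\,F(\mathrm dw)$, where $F(\mathrm dw)=aw^{-a-1}\mathrm dw$. A point $u=(x_u,w_u)$ consists of a location and a mark. Given $\mathcal V$, each pair is an edge of $\mathcal G$ independently with probability

$$\mathrm p(u,v)=p\Big(1\wedge\frac{\beta\kappa(w_u,w_v)}{\|x_u-x_v\|^d}\Big)^\alpha,\qquad \kappa(w,w')=(w\vee w')(w\wedge w')^\sigma .$$

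For $\alpha=\infty$ this means $p\mathbf 1\{\beta\kappa\ge\|x_u-x_v\|^d\}$. Under $\mathbb P^0$ a vertex with a random mark is added at the origin. Its cluster is $\mathcal C(0)$, and $\theta=\mathbb P^0(|\mathcal C(0)|=\infty)$.

### 1.1. Hubs and the phase diagram

The exponents found in [7] are

$$\zeta_{\rm ll}=2-\alpha,\qquad \zeta_{\rm hl}=1-a(1-1/\alpha),\qquad \zeta_{\rm hh}=\frac{\sigma+1-a}{\sigma+1-a/\alpha}.$$

They describe long edges between two low marks, between a high and a low mark, and between two high marks. We omit $\zeta_{\rm hh}$ when $a>\sigma+1$. Put

$$\zeta_{\rm long}=\max(\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh},0),\qquad \zeta=\max\big(\zeta_{\rm long},\tfrac{d-1}d\big)<1 .$$

The constant depends on one more exponent. Let

$$q=\max\Big(\frac1\alpha,\ \frac\sigma a,\ \sigma+1-a\Big),\qquad b=\frac{1-1/\alpha}{q},\qquad \zeta_{\rm hub}=\frac1{1+b},\tag{1.2}$$

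with $\zeta_{\rm hub}=0$ if $q=0$. Heuristically, about $m$ hubs of mark $k/m$ absorb all vertices in a region of volume $k$. Up to logarithms, creating them costs $m$ and separating them from the outside costs $km^{-b}$. The best total cost is $k^{\zeta_{\rm hub}}$.

If $\zeta_{\rm long}>0$, then

$$\zeta_{\rm long}<\zeta_{\rm hub}.\tag{1.3}$$

Indeed, $1-\zeta_{\rm long}=(1-\frac1\alpha)/\max(\frac1\alpha,\frac1a,\frac{1+\sigma}a-\frac1\alpha)$, and each term of this maximum is smaller than $q+1-\frac1\alpha$.

## 2. Main results

Let $\mathcal C_n^{(1)}$ be the largest component of the graph induced on a cube of volume $n$. Our one input from the literature on KSRGs, apart from a finiteness bound in Theorem 2.2, is the following.

**(LT)** *We have $\theta>0$ and $\zeta>0$. For every $\theta'<\theta$ there is $c>0$ such that $\mathbb P(|\mathcal C_n^{(1)}|<\theta'n)\le\exp(-cn^\zeta)$ for all large $n$.*

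By the lower-tail theorem of [8], (LT) holds for every supercritical KSRG with $\zeta_{\rm long}>0$. If $\tau<2+\sigma$, then $\zeta_{\rm hh}>0$ and the model is supercritical for all $\beta$ and $p$ [7, Section 2]. So **(LT) holds for all parameters of the main theorem of [7]**.

Let $\vartheta(w)$ be the probability that $|\mathcal C(0)|=\infty$ given that the origin has mark $w$. Put $\nu=\vartheta(w)\mu$, $J=-\log(1-\mathrm p)$ and $H(s)=s\log s-s+1$. For disjoint $A,B\subseteq\mathbb R^d$, let

$$\mathcal I(A,B)=\inf_{f,g}\Big\{\int_AH(f)\,\mathrm d\nu+\int_BH(g)\,\mathrm d\nu+\int_A\int_BJ(u,v)f(u)g(v)\,\nu(\mathrm dv)\nu(\mathrm du)\Big\}.\tag{2.1}$$

The infimum is over measurable $f,g:\mathbb X\to[0,1]$, and a subset of $\mathbb R^d$ is identified with its product with $[1,\infty)$. Define

$$\Phi(V)=\inf\{\mathcal I(B,B^c):B\text{ a ball of volume at least }V\}.\tag{2.2}$$

A *colouring* of a graph makes each component black or white. In the graph induced on $Q_r=[-r/2,r/2]^d$, a vertex is *misplaced* if it is black and in the upper half, or white and in the lower half. Let $\mathcal S(r,\delta)$ be the event that some colouring has at most $\delta r^d$ misplaced vertices. The surface tension is

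$$\mathsf T=\lim_{\delta\downarrow0}\liminf_{r\to\infty}\,-r^{-(d-1)}\log\mathbb P(\mathcal S(r,\delta)).\tag{2.3}$$

**Theorem 2.1** (Sharp cluster-size decay). *Consider a KSRG satisfying (LT), for instance any KSRG with $\tau<2+\sigma$. As $k\to\infty$,*

$$-\log\mathbb P^0(k<|\mathcal C(0)|<\infty)\sim\Psi(k):=\begin{cases}\Phi(k/\theta),&\text{(i) if }\frac{d-1}d\le\zeta_{\rm long},\\[2pt] \mathsf T\mathsf P_d\,(k/\theta)^{(d-1)/d},&\text{(ii) if }\zeta_{\rm long}<\frac{d-1}d\le\zeta_{\rm hub},\\[2pt] \mathsf T\mathsf P_d\,k^{(d-1)/d},&\text{(iii) if }\zeta_{\rm hub}<\frac{d-1}d.\end{cases}$$

*In case (i), $ck^\zeta\le\Psi(k)\le Ck^\zeta\log^3k$. In cases (ii) and (iii), $0<\mathsf T<\infty$.*

Away from the phase boundaries we can evaluate $\Phi$. Let $\mathsf B$ be the ball of unit volume, let $W,W'$ be independent with law $F$, and put

$$G(x)=\int_{\mathbb R^d}|\mathbf 1_{\mathsf B}(x)-\mathbf 1_{\mathsf B}(y)|\,\|x-y\|^{-\alpha d}\,\mathrm dy .$$

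**Theorem 2.2** (The constants). *Assume (LT). Suppose that $\zeta_{\rm long}>\frac{d-1}d$ and that exactly one of $\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh}$ equals $\zeta$. Then $\Phi(V)\sim IV^\zeta$, where $I\in(0,\infty)$ is, respectively,*

$$I_{\rm ll}=\tfrac12p\beta^\alpha\,\mathbb E[\vartheta(W)\vartheta(W')\kappa(W,W')^\alpha]\int G,$$

$$I_{\rm hl}=\Gamma(1-a/\alpha)\big(p\beta^\alpha\,\mathbb E[\vartheta(W)W^{\sigma\alpha}]\big)^{a/\alpha}\int G^{a/\alpha},$$

*or $I_{\rm hh}$. The last is $\mathcal I(\mathsf B,\mathsf B^c)$ with $\nu$ replaced by $\nu_\infty=\mathrm dx\,aw^{-a-1}\mathrm dw$ on $\mathbb R^d\times(0,\infty)$, and $J$ replaced by $J_\infty=p(\beta\kappa/\|x-y\|^d)^\alpha$. For $\alpha=\infty$, take $J_\infty=\infty\cdot\mathbf 1\{\beta\kappa\ge\|x-y\|^d\}$.*

Set $\rho=\theta$ in cases (i) and (ii), and $\rho=1$ in case (iii). Call a set of $j$ vertices *$\varepsilon$-round* if the empirical law of the points $j^{-1/d}x_u$ is within Lévy–Prokhorov distance $\varepsilon$ of the uniform law on some ball of volume $1/\rho$.

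**Theorem 2.3** (Shape and density). *In cases (ii) and (iii), for every $\varepsilon>0$,*

$$\mathbb P^0\big(|\mathcal C(0)|\le(1+\varepsilon)k,\ \mathcal C(0)\text{ is }\varepsilon\text{-round}\ \big|\ k<|\mathcal C(0)|<\infty\big)\to1 .$$

### 2.1. Discussion and related literature

The bounds of [7, Theorem 2.1] match in order when $\zeta_{\rm hh}$ is the unique largest exponent and $\tau\ge\sigma+1$. The paper [8] finds the order when the other long edges dominate, and [9] treats long-range percolation at high density. For long-range percolation without marks, the order is now known throughout the supercritical phase [13, 14]; the work [13] builds on [5]. None of these papers gives a leading constant.

Several tools come from earlier work. Suppressed mark profiles and pre-sampled connector vertices are from [7]. That hubs can cheaply enlarge the giant was shown in [8]. We use coarse-graining in the spirit of [15], and Sections 7.2 and 8.2 adapt the $L^1$ approach to the Wulff construction and the interface lemma of [2, 3]. Formula (2.1) is a mean-field variational problem of the kind familiar from [4].

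Some questions remain open here. When $\zeta_{\rm long}=0$, which is outside the range of [7, Theorem 2.1], our results are conditional on (LT). On the phase boundaries in case (i), we leave $\Phi$ in variational form. We do not treat the vertex set $\mathbb Z^d$ or the second-largest component of a box.

### 2.2. Organization of the paper

Section 3 outlines the proof. Sections 4 and 5 develop the tools. Sections 6 and 7 prove the upper bounds on the probability, Section 8 proves the lower bounds, and Section 9 concludes.

*Notation.* We write $|\cdot|$ for cardinality, volume or area, and $B_R$ for the centred ball of radius $R$. We set $0\cdot\infty=0$. Constants $c,C$ may depend on the model and on parameters already fixed. We use the Mecke formula [10] and the FKG inequality for decreasing events of $\mathcal G$ [7, Section 7.4]. By the Mecke formula, for every ball $B$,

$$\mathbb P^0(k<|\mathcal C(0)|<\infty)\ge|B|^{-1}\,\mathbb P(\text{a finite cluster of size}>k\text{ meets }B).\tag{2.4}$$

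The value $\vartheta(w)$ is the probability that an added point of mark $w$ has an edge to the stationary set $\mathcal C_\infty$ of vertices in infinite clusters. Hence $\vartheta$ is continuous and non-decreasing, $\vartheta(1)>0$, and $\vartheta(w)\to1$ as $w\to\infty$. This has the following consequence.

**(U)** If $\vartheta_n\le1$ are non-decreasing functions and $\liminf\vartheta_n\ge\vartheta$ pointwise, then eventually $\vartheta_n\ge(1-\varepsilon)\vartheta$ everywhere. The analogous statement holds for upper bounds.

## 3. Methodology

*Upper bound.* We tile space by cells of polylogarithmic volume. The *droplet* of a cluster is the union of the cells whose local giant it contains. There are so few possible droplets that we may fix one. We first show that its volume is at least $(1-o(1))k/\rho$.

In case (i), we then count the vertices of local giants by location and mark. This produces the functional (2.1), and rearrangement shows that a ball is optimal. In cases (ii) and (iii), we cover the boundary of the droplet by cubes in which a version of $\mathcal S(r,\delta)$ occurs.

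*Lower bound.* In case (i), we thin the vertex set by a near-minimizer of (2.1). In cases (ii) and (iii), we glue copies of $\mathcal S(r,\delta)$ along a sphere. In case (iii) we also plant hubs inside the sphere.

## 4. The cost of cutting edges

The *price* of a set $\mathcal E$ of pairs of points of $\mathbb X$ is

$$\operatorname{pr}(\mathcal E)=\inf_{\mathcal R\subseteq\mathbb X}\Big\{\mu(\mathcal R)+\iint_{\mathcal E\cap(\mathbb X\setminus\mathcal R)^2}J\,\mathrm d\mu\,\mathrm d\mu\Big\}.$$

Prices are subadditive. Requiring $\mathcal R$ to be empty and applying Jensen's inequality gives

$$\mathbb P(\text{no pair in }\mathcal E\text{ is an edge})\ge e^{-\operatorname{pr}(\mathcal E)}.\tag{4.1}$$

Setting $f=g=0$ on $\mathcal R$ shows that omitting the pairs in $\mathcal E$ from (2.1) lowers $\mathcal I$ by at most $\operatorname{pr}(\mathcal E)$. A pair *crosses* a set if exactly one of its points lies in the set.

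**Lemma 4.1** (Prices). *(a) The pairs of length at least $V^{1/d}$ with a point in a given cube of volume $V\ge2$ have price at most $CV^{\zeta_{\rm long}}\log^2V$.*

*(b) Let $D$ be convex with diameter at most $R$, where $R\ge2$. Let $0\le r_1\le R$ and $1\le r_2\le\infty$. The pairs that cross $D$ and have length in $[r_1,r_2)$ have price at most*

$$CR^{d-1}\sum_{j\ge0:\ r_1/2\le2^j\le r_2\wedge R}(j+1)^2\,2^{j(d\zeta_{\rm long}-d+1)} .$$

*For $\alpha=\infty$, both bounds are achieved with a vanishing double integral.*

*Proof.* (a) Put $\gamma=(1-\zeta_{\rm long})/a$ and $\xi=\max(0,\alpha-a,(1+\sigma)\alpha-2a)$. The formulas of Section 1.1 give $\gamma(1+\sigma)\le1$ and, for $\alpha<\infty$, $2-\alpha+\gamma\xi\le\zeta_{\rm long}$.

Centre the cube at the origin. Let $T=c_0V^\gamma$ and $\mathcal R=\{(x,w):w>T\max(1,\|x\|^d/V)\}$. Since $a>1$, we have $\mu(\mathcal R)\le CVT^{-a}\le CV^{\zeta_{\rm long}}$.

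In a remaining pair of length $(zV)^{1/d}$, with $z\ge1$, the two marks are at most $CT$ and $CTz$. Hence $\beta\kappa\le zV/2$ if $c_0$ is small. So $J=0$ if $\alpha=\infty$, and $J\le2\mathrm p$ otherwise.

Marks of order $2^i\ge2^j$ contribute at most $C2^{i(\alpha-a)+j(\sigma\alpha-a)}$ to the mean of $\kappa^\alpha$. Summing over $i$ and $j$, the double integral is at most

$$CV^{2-\alpha+\gamma\xi}\log^2V\int_1^\infty z^{-\alpha+(\alpha-a)_+}\log(2z)\,\mathrm dz\le CV^{\zeta_{\rm long}}\log^2V .$$

(b) For lengths in $[r,2r)$ with $2\le r\le R$, cover the $2r$-neighbourhood of $\partial D$ by $C(R/r)^{d-1}$ cubes of side $r$ and apply (a). For lengths above $R$, one cube suffices. For lengths below $2$, put the $2$-neighbourhood of $\partial D$ in $\mathcal R$. ∎

Write $J_{\beta'}$ and $\mathcal I_{\beta'}$ when $\beta$ is replaced by $\beta'$ in $J$, with $\nu$ unchanged. The next two lemmas concern case (i).

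**Lemma 4.2** (Order and scaling). *(a) For a ball $B$ of large volume $V$,*

$$cV^\zeta(\log V)^{\mathbf 1\{\zeta=(d-1)/d\}}\le\mathcal I(B,B^c)\le CV^\zeta\log^3V .$$

*The same bounds hold for $\Phi(V)$.*

*(b) If $t\ge1$ and $B$ is a ball with $|B|\ge V$, then $\Phi(V)\le\Phi(tV)\le t^2\mathcal I_{\beta/t}(B,B^c)$. In particular, $\Phi(tV)\le t^2\Phi(V)$.*

*Proof.* (a) The upper bound follows from Lemma 4.1(b).

For the lower bound, take two disjoint cubes of large volume $v$ at distance $O(v^{1/d})$. Keep the marks above $s$ in the first and above $s'$ in the second. Here $(s,s')$ is $(1,1)$, $(v^\gamma,1)$ or $(Cv^\gamma,Cv^\gamma)$, according as $\zeta$ equals $\zeta_{\rm ll}$, $\zeta_{\rm hl}$ or $\zeta_{\rm hh}$. Both classes have $\nu$-mass at least $cv^\zeta$. The product of the two masses and the minimum of $J$ between the classes is also at least $cv^\zeta$.

Either one of $f,g$ is below $1/2$ on half of its class, or both are at least $1/2$ on half of their classes. In both situations the two cubes contribute at least $cv^\zeta$ to (2.1).

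Let $R$ be the radius of $B$. For each dyadic $r\in[C,cR]$, place $c(R/r)^{d-1}$ such pairs of cubes of side $r$ on opposite sides of $\partial B$, at distance of order $r$ from it, with all cubes disjoint. Their contributions add up to the stated bound.

(b) Dilate $B$, $f$ and $g$ by $t^{1/d}$. This multiplies the entropy terms by $t$ and the double integral by $t^2$, and it turns $J_{\beta/t}$ into $J_\beta$. ∎

**Lemma 4.3** (Balls are optimal). *Fix $t>1$ and $C_0>0$. Uniformly over disjoint $A,B$ with $|A|=V\to\infty$ and $|\mathbb R^d\setminus(A\cup B)|\le V^\zeta\log^{C_0}V$,*

$$\mathcal I_{\beta/t}(A,B)\ge(t^{-4}-o(1))\,\Phi(V).$$

*Proof.* Define $R_1,R_2$ by $|B_{R_1}|=|A|$ and $|B_{R_2}|=|B^c|$. Take $f,g$ of finite cost, extended by zero outside $A$ and $B$. For each mark, let $f^*$ and $1-g_*$ be the symmetric decreasing rearrangements of $f$ and $1-g$. Then $f^*$ lives on $B_{R_1}$, $g_*$ lives on $B_{R_2}^c$, and the entropy terms are unchanged.

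For the kernel $\chi_s=\mathbf 1\{\|x-y\|\le s\}$ and any two fixed marks, the Riesz rearrangement inequality [11, Theorem 3.7] gives

$$\iint\chi_sfg=|B_s|\int f-\iint\chi_sf(1-g)\ge\iint\chi_sf^*g_* .$$

Since $J$ is non-increasing in the distance, we obtain $\mathcal I_{\beta/t}(A,B)\ge\mathcal I_{\beta/t}(B_{R_1},B_{R_2}^c)$.

It remains to close the gap $\varrho=\max(1,R_2-R_1)$. Use $g_*(y',w)$, where $y'=yR_2/R_1$, as a test function on $B_{R_1}^c$. For $x\in B_{R_1}$ we have $\|y'-y\|\le\varrho+\|x-y\|\varrho/R_1$. Hence $\|x-y'\|^d\le t\|x-y\|^d$ whenever $\|x-y\|\ge C\varrho$. The Jacobian only decreases the integrals, so

$$\mathcal I_{\beta/t^2}(B_{R_1},B_{R_1}^c)\le\mathcal I_{\beta/t}(B_{R_1},B_{R_2}^c)+\operatorname{pr}(\text{pairs shorter than }C\varrho\text{ crossing }B_{R_1}).$$

If $\zeta>\frac{d-1}d$, then $\varrho\le R_1^{1-c}$ and the price is $O(V^{\zeta-c'})$. Otherwise $\varrho$ is polylogarithmic and the price is $O(V^\zeta(\log\log V)^3)$. In both cases it is $o(\Phi(V))$ by Lemma 4.2(a). Lemma 4.2(b) finishes the proof. ∎

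Fix $\lambda\in(1/a,1)$ for the rest of the paper.

**Lemma 4.4** (Weak fields). *There is $\chi\in(0,d\lambda)$ such that the following holds for large $r$. If $w_u\le r^\chi$, then the supremum and the $\mu$-integral of $J(u,\cdot)$ over*

$$\{v:\ \|x_u-x_v\|\ge r,\ w_v\le\|x_u-x_v\|^{d\lambda}\}$$

*are both at most $r^{-\chi}$.*

*Proof.* Take $1<s<\min(\alpha,a)$. Then $\mathrm p(u,v)\le(\beta w_u^{1+\sigma}w_v/\|x_u-x_v\|^d)^s$. On the given set this is at most $Cr^{s\chi(1+\sigma)-sd(1-\lambda)}$, and its integral is at most $Cr^{s\chi(1+\sigma)-d(s-1)}$. Choose $\chi$ small and use $J\le2\mathrm p$. ∎

## 5. Local giants

**Lemma 5.1** (Upper tail without hubs). *For $\varepsilon>0$ there are $S,\ell_0,c,C$ such that the following holds. Let $D$ be a union of cubes of a grid of mesh at least $\ell_0$, let $|D|\le V$, and let $w^*\ge3$. Let $Y$ count the vertices in $D$ whose component, in the graph on marks at most $w^*$, has more than $S$ vertices. Then*

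$$\mathbb P(Y>\theta|D|+\varepsilon V)\le C\exp\big(-cV(\log w^*)/w^*\big).$$

*Proof.* Choose $S$ with $\mathbb P^0(|\mathcal C(0)|>S)\le\theta+\varepsilon/4$. Call an edge *long* if its length exceeds a constant $R_0$ chosen below, and *short* otherwise.

Consider the number of vertices in $D$ joined to at least $S$ others by paths of short edges. It is a sum of finitely dependent variables with Poisson tails. So it exceeds $\theta|D|+\varepsilon V/2$ with probability at most $Ce^{-cV}$.

Every other vertex counted by $Y$ shares a short-edge component of size at most $S$ with an endpoint of a long edge. That endpoint lies in the $SR_0$-neighbourhood $D'$ of $D$, and $|D'|\le3^dV$. It suffices to bound the number of these endpoints by $2\varepsilon'V$, where $\varepsilon'=\varepsilon/(4S)$. For a large constant $S'$, at most $\varepsilon'V$ vertices of $D'$ have mark above $S'$, except with probability $e^{-cV}$. Let $X$ count the endpoints with mark at most $S'$.

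Toss a fair coin for each vertex. Let $X'$ count the heads in $D'\times[1,S']$ that have a long edge to a tail of mark at most $w^*$. Given the graph, $X'\ge X/8$ with probability at least $1/8$. Given the tails, $X'$ is Poisson with mean at most $Z=\sum_v\psi(v)$. The sum is over the tails of mark at most $w^*$, and

$$\psi(v)=\int_{D'\times[1,S']}\mathrm p(u,v)\mathbf 1\{\|x_u-x_v\|>R_0\}\,\mu(\mathrm du)\le C'w_v,$$

with $C'$ independent of $R_0$.

Fix $\gamma_0\in(0,a-1)$ and put $s=\gamma_0\log w^*/(C'w^*)$. For $w_v\le w^*$ we have $e^{s\psi(v)}\le(ew_v)^{\gamma_0}$. Therefore

$$\log\mathbb Ee^{sZ}\le s\int\psi(v)(ew_v)^{\gamma_0}\mu(\mathrm dv)\le s\varepsilon'V/32 .$$

The last step holds for large $R_0$ by dominated convergence, because $\mathbb EW^{1+\gamma_0}<\infty$. Thus $\mathbb P(Z>\varepsilon'V/16)\le e^{-s\varepsilon'V/32}$. A Poisson tail bound for $X'$ completes the proof. ∎

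Fix $h\in((1-\zeta)/a,\,1-\zeta)$. For a cube $Q$ of volume $n$, put $M=n^h$. The *local giant* $K_Q$ is the largest component of the graph on the vertices of $Q$ with marks at most $M$. Let $K_Q^+$ be $K_Q$ together with its neighbours in $Q$ of mark above $M$. Both depend only on the graph inside $Q$.

Fix a small $\varepsilon_0\in(0,\theta/2)$. Call $Q$ *good* if the $3^d$ cubes $Q'$ that tile the concentric cube $3Q$ all satisfy $|K_{Q'}|\ge(\theta-\varepsilon_0)n$, and all these $K_{Q'}$ lie in one component of the graph on $3Q\times[1,M]$. Otherwise call $Q$ *bad*.

**Lemma 5.2.** *For large $n$, $\mathbb P(Q\text{ is bad})\le e^{-cn^\zeta}$.*

*Proof.* The cube $3Q$ has no mark above $M$ with probability $e^{-3^dnM^{-a}}=e^{-o(n^\zeta)}$, independently of the lower marks. Hence (LT) remains true for the truncated graphs on $3Q$ and on each $Q'$.

So, for small $\varepsilon$, each of these graphs has a component of density at least $\theta-\varepsilon$, except with probability $e^{-cn^\zeta}$. If some $K_{Q'}$ is not contained in the largest component of $3Q$, then at least $(\theta-\varepsilon)(3^d+1)n$ vertices of $3Q$ lie in large components. Lemma 5.1 excludes this with the required probability, since $n/M\ge n^\zeta$. ∎

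It follows that $0<\mathsf T<\infty$ in cases (ii) and (iii). For small $\delta$, the event $\mathcal S(r,\delta)$ forces the central cube of side $r/3$ to be bad, so $\mathsf T>0$. Cutting all edges that cross the lower half of $Q_r$ has price $O(r^{d-1})$, so $\mathsf T<\infty$.

**Lemma 5.3** (Laplace transform). *Let $\varepsilon>0$ and let $n$ be large. If $\varphi:[1,\infty)\to[0,\infty]$ satisfies $n\int(1-e^{-\varphi})\,\mathrm dF\le\varepsilon\vartheta(1)$, then*

$$\mathbb E\exp\Big(-\sum_{u\in K_Q^+}\varphi(w_u)\Big)\le\exp\Big(-(1-2\varepsilon)\,n\int(1-e^{-\varphi})\,\vartheta\,\mathrm dF\Big).$$

*Proof.* For every $S$ we have $\mathbb E|K_Q\setminus\mathcal C_\infty|\le S+n\mathbb P^0(S<|\mathcal C(0)|<\infty)$. Also $\mathbb E|K_Q|\ge(\theta-o(1))n$ and $\mathbb E|\mathcal C_\infty\cap Q|=\theta n$. Hence $\mathbb E|(\mathcal C_\infty\cap Q)\setminus K_Q|=o(n)$.

Let $\vartheta_n(w)$ be the probability that a point of mark $w$, added uniformly in $Q$, has an edge to $K_Q$. If it has an edge to $\mathcal C_\infty$ but not to $K_Q$, then it has an edge longer than $R_0$, or it lies within $R_0$ of $\partial Q$ or of $(\mathcal C_\infty\cap Q)\setminus K_Q$. Letting $n\to\infty$ and then $R_0\to\infty$ gives $\liminf\vartheta_n\ge\vartheta$. By (U), $\vartheta_n\ge(1-\varepsilon)\vartheta$.

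An added point with an edge to $K_Q$ belongs to the new $K_Q^+$. Put $y=1-e^{-\varphi}$. The Bonferroni inequality and the Mecke formula bound the left-hand side by

$$1-n\int y\,\vartheta_n\,\mathrm dF+\tfrac12\Big(n\int y\,\mathrm dF\Big)^2\le1-(1-2\varepsilon)\,n\int y\,\vartheta\,\mathrm dF.\qquad∎$$

## 6. Upper bound: the volume of the droplet

Put $s_k=\Phi(k)$ in case (i) and $s_k=k^\zeta$ otherwise, so that $\Psi(k)\asymp s_k$. An event is *negligible* if its probability is $e^{-\omega_ks_k}$ with $\omega_k\to\infty$, uniformly in the deterministic choices involved.

Fix $\eta\in(0,(1-\zeta)/3)$. In cases (ii) and (iii), also require $3d^2\eta+d\zeta_{\rm long}<d-1$.

### 6.1. Localization

*Cells* are the cubes of a grid, of volume $n=(\log k)^{10/\zeta}$. Let $\Delta=k^{C_1}$ for a large constant $C_1$, and let $\mathcal G^\Delta$ keep only the edges of length at most $\Delta$. *Blocks* are the cubes of a coarser grid. They are unions of cells and have side between $k\Delta$ and $2k\Delta$.

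Let $\mathcal B$ be a set of at most $k$ blocks. Let $\Lambda$ be the union of the blocks within two steps of $\mathcal B$, diagonal steps included. Then $|\Lambda|\le k^C$, and $\Lambda$ contains at most $k^C$ vertices outside a negligible event. A *candidate* is a set of exactly $k$ vertices that lies within one step of $\mathcal B$ and is a union of at most $k^{1-2\eta}$ components of $\mathcal G^\Delta$.

**Lemma 6.1.** *Up to a negligible term,*

$$\mathbb P^0(|\mathcal C(0)|=k)\le C\sup_{\mathcal B}\mathbb P(\text{a candidate exists}).$$

*The same holds if both the cluster and the candidate are required not to be $\varepsilon$-round.*

*Proof.* By mass transport, the probability that $|\mathcal C(0)|=k$ and $\mathcal C(0)$ contains a mark above $k^2$ is at most $k\,\mathbb P^0(w_0>k^2,\ \deg(0)<k)\le ke^{-ck^2}$. We may therefore assume that all marks in the cluster are at most $k^2$. If $\alpha=\infty$, bound $\mathrm p$ from above using a finite $\alpha$.

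Write the Palm probability as the expected number of suitable vertices $u_0$ in a block $\mathsf b_0$, divided by $|\mathsf b_0|$. The cluster of $u_0$ is a union of components $U_0,\dots,U_j$ of $\mathcal G^\Delta$, with $u_0\in U_0$ and $j<k$. Order them so that, for $i\ge1$, an edge longer than $\Delta$ joins some $u_i\in U_i$ to $U_{\pi(i)}$, where $\pi(i)<i$. Let $\mathsf b_i$ be the block of $u_i$, and let $Y_i$ be the number of vertices in that block.

Given $\mathcal G^\Delta$, these $j$ edges are independent. The $i$th has at most $kY_i$ possible positions. Each position is occupied with probability at most

$$Ck^{2(1+\sigma)\alpha}\Delta^{-\alpha d}\big(1+\operatorname{dist}(\mathsf b_i,\mathsf b_{\pi(i)})\big)^{-\alpha d},$$

where the distance is measured in blocks.

If $j+1\le k^{1-2\eta}$, the cluster is a candidate for $\mathcal B=\{\mathsf b_0,\dots,\mathsf b_j\}$. The existence of a candidate depends only on $\mathcal G^\Delta$. For any event $\mathcal A$, Poisson tail and moment bounds give

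$$\mathbb E\Big[\mathbf 1_{\mathcal A}\prod_{i=0}^jY_i\Big]\le(2|\mathsf b_0|)^{j+1}\big(\mathbb P(\mathcal A)+e^{-k}\big).$$

Now sum over $\pi(i)$ and $\mathsf b_i$, starting from $i=j$. Each step contributes a factor at most $Ck^{2+d+2(1+\sigma)\alpha}\Delta^{-(\alpha-1)d}$, which is below $1/e$ if $C_1$ is large. The sum over $j$ converges, and the terms with $j+1>k^{1-2\eta}$ are negligible. ∎

### 6.2. Droplets

The *droplet* of a candidate $U$ is the union $A$ of the cells $Q$ with $\emptyset\ne K_Q\subseteq U$. If $Q\subseteq A$, then $K_Q^+\subseteq U$. Otherwise $K_Q^+$ is disjoint from $U$.

By Lemma 5.2 and finite dependence, $\Lambda$ contains more than $N$ bad cells with probability at most $k^{CN}e^{-cNn^\zeta}$. Take $N=Ks_k/n^\zeta$, with a constant $K$ so large that this probability is at most $e^{-2\Psi(k)}$.

Let $\mathcal A(A)$ be the event that $\Lambda$ has at most $N$ bad cells and some candidate has droplet $A$. Every cell of $A$ that touches $\partial A$ is bad, and every good cell of $A$ contributes at least $\theta n/2$ vertices. So $\mathcal A(A)$ can occur only if

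$$|A|\le3k/\theta\qquad\text{and at most }N\text{ cells of }A\text{ touch }\partial A.\tag{6.1}$$

A bounded set is determined by its boundary, so there are at most $k^{CN}=e^{o(s_k)}$ such sets. It remains to bound $\mathbb P(\mathcal A(A))$ for a *deterministic* $A$ satisfying (6.1).

**Lemma 6.2** (Avoiding local giants). *Let $\mathcal Q$ be a deterministic set of cells in $\Lambda$. Obtain $\mathcal G'$ by restricting $\mathcal G$ to a deterministic region containing these cells, and to edges up to a deterministic length that is at least the diameter of a cell. Outside a negligible event, every union of at most $k^{1-2\eta}$ components of $\mathcal G'$ that avoids $\bigcup_{Q\in\mathcal Q}K_Q$ has at most $4nk^{1-\eta}=o(k)$ vertices in the cells of $\mathcal Q$.*

*Proof.* Let $M'=\max(1,d^{d/2}/\beta)\,n$. A vertex of mark at least $M'$ is joined to any given vertex of its cell with probability $p$. Call it a *connector* if its cell $Q$ is in $\mathcal Q$ and it has an edge to $K_Q$.

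Condition on the graph with all connectors deleted. By the marking theorem, the connectors form a Poisson process. Its intensity on $Q\times[M',\infty)$ is at least $p\mu$ whenever $K_Q\ne\emptyset$. The edges from a connector in $Q$ to vertices outside $K_Q$ have their original law.

A union $U'$ as in the statement contains no connector. It is therefore a union of components of the connector-free part of $\mathcal G'$, and it has no edge to a connector in $\mathcal G'$. Discard the components that miss $\mathcal Q$. There are then at most $k^{Ck^{1-2\eta}}$ choices for $U'$.

If a given choice meets $k^{1-\eta}$ cells of $\mathcal Q$ with $K_Q\ne\emptyset$, it avoids all connectors with probability at most $\exp(-k^{1-\eta}p^2nM'^{-a})$. The union bound is negligible.

Outside a further negligible event, at most $k^{1-\eta}$ cells of $\Lambda$ have $K_Q=\emptyset$, and any $2k^{1-\eta}$ cells of $\Lambda$ contain at most $4nk^{1-\eta}$ vertices. Both statements follow by union bounds, since $n^\zeta\gg\log k$. ∎

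Apply the lemma to $\mathcal G^\Delta$ and the cells of $\Lambda$ outside $A$. On $\mathcal A(A)$, outside a negligible event,

$$|U\setminus A|=o(k).\tag{6.2}$$

**Proposition 6.3** (Volume of the droplet). *For each $\varepsilon>0$, the event $\mathcal A(A)$ is negligible if $|A|\le(1-\varepsilon)k/\rho$.*

*Proof.* For $\rho=1$, this follows from (6.2) and a Poisson tail bound for the number of vertices in $A$.

Let $\rho=\theta$. By (1.3) and Lemma 4.2(a) in case (i), and by assumption in case (ii), we have $s_k^{1+b}\le Ck$. Put

$$m=s_k\frac{\log\log k}{\log k},\qquad w^*=\frac km .$$

Since $b>0$,

$$m\log k\gg s_k,\qquad w^*/m^b\gg\log k.\tag{6.3}$$

Call a vertex of mark above $w^*$ a *hub*, and let $\mathcal H$ be the set of hubs in $U$. We discard negligible events as we go.

*Step 1: the hubs have large total mark.* By Lemma 5.1 and (6.3), there is a constant $S$ such that at most $(1-\varepsilon/2)k$ vertices of $A$ lie in hub-free components of size above $S$. Choose $S'$ so that $A$ contains at most $\varepsilon k/(8S)$ vertices of mark above $S'$.

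Split $U$ into single hubs and components of the hub-free part of $\mathcal G^\Delta$. By (6.2), at least $\varepsilon k/(2S)-o(k)$ of these parts have size at most $S$. Discard the parts that contain a vertex outside $A$ or a mark above $S'$, and the parts that are whole components of $\mathcal G^\Delta$. At least $\varepsilon k/(4S)$ parts remain. Each contains a neighbour of $\mathcal H$ with mark at most $S'$.

Given all hubs, the number of such neighbours of a fixed set of hubs is Poisson, with mean at most $C$ times the total mark of the set. There are at most $k^{Cm}=e^{o(k)}$ sets of hubs in $\Lambda$ with total mark at most $k$. A union bound shows that $\sum_{v\in\mathcal H}w_v>\varepsilon_1k$ for some constant $\varepsilon_1\in(0,1)$.

Put $\omega_v=\min(w_v/k,1)$, so that $\omega_v\ge1/m$. A minimal subset $\mathcal H'\subseteq\mathcal H$ with $\sum\omega_v>\varepsilon_1$ satisfies

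$$|\mathcal H'|\le m+1,\qquad\varepsilon_1<\sum_{v\in\mathcal H'}\omega_v\le2 .$$

It has no edge in $\mathcal G^\Delta$ to any $K_Q^+$ with $Q\not\subseteq A$.

*Step 2: such hubs cannot be separated.* Adding hubs can only enlarge the sets $K_Q^+$. By the Mecke formula, at the expense of a factor $k^{Cm}$, we may therefore treat $\mathcal H'$ as a deterministic set of added points.

For $t\in[1,w^*]$ to be chosen, put $X=c_1t^\sigma m^{-(1-1/\alpha)}$. Let $D_v$ be the ball around $x_v$ of volume $(8k/\theta)\max(1,X)$. Its radius is at most $\Delta$. By (6.1), the cells inside $D_v$ and outside $A$ fill at least half of it.

If $c_1$ is small, every $u\in D_v$ with $w_u\ge t$ satisfies

$$\frac{\beta\kappa(w_u,w_v)}{\|x_u-x_v\|^d}\ge\omega_v\,m^{1-1/\alpha}\min(1,X).$$

Since $\omega_v\ge1/m$, this gives $\mathrm p(u,v)\ge p\,\omega_v\min(1,X^\alpha)$. When $\alpha=\infty$ we will only use $X\ge1$.

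Apply Lemma 5.3 to each cell $Q\not\subseteq A$, with

$$\varphi(w)=p\min(1,X^\alpha)\,\mathbf 1\{w\ge t\}\sum_{v\in\mathcal H':\,Q\subseteq D_v}\omega_v\le2 .$$

Its hypothesis holds for the choices below, because $X^\alpha$ or $t^{-a}$ is at most $k^{-c}$. The probability that the required edges are absent is thus at most

$$\exp\big(-ck\,t^{-a}\min(X,X^\alpha)\big).$$

We choose $t$ according to which term attains the maximum $q$ in (1.2).

- If $q=1/\alpha$, take $t=1$. Then $t^{-a}\min(X,X^\alpha)\ge cm^{-(\alpha-1)}=cm^{-b}$.
- If $q=\sigma/a$, take $t$ with $X=1$. Then $t^a=Cm^b\le w^*$, and $t^{-a}=cm^{-b}$.
- If $q=\sigma+1-a$, then $\sigma\ge a$ and $q\ge1$. Take $t=w^*$. Then $X=c_1(w^*)^{a-1}(w^*/m^b)^q\ge1$, and $t^{-a}X\ge c_1m^{-b}$.

In every case the probability is at most $\exp(-ckm^{-b})$. By (6.3), $km^{-b}\gg m\log k\gg s_k$. This absorbs the factor $k^{Cm}$ and leaves a negligible term. ∎

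## 7. Upper bound: the cost of the droplet

**Proposition 7.1.** *Uniformly in $\mathcal B$ and $A$, we have $\mathbb P(\mathcal A(A))\le\exp(-(1-o(1))\Psi(k))$.*

### 7.1. Proof in case (i)

Fix a small $\varepsilon>0$. By Proposition 6.3, we may assume $|A|\ge(1-\varepsilon)k/\theta$. Let $L=n^{C_2}$ for a large constant $C_2$. Write $\delta(x)=\operatorname{dist}(x,\partial A)$. By (6.1),

$$|\{\delta\le r\}|\le CNr^d\quad(r\ge n^{1/d}),\qquad\text{and hence}\qquad\int_{\{\delta\ge L\}}\delta^{-d\lambda a}\,\mathrm dx\le CN=o(s_k).\tag{7.1}$$

*Types.* Consider the maximal dyadic unions of cells $P$ with $\operatorname{diam}P\le\varepsilon r_P$, where $r_P=\operatorname{dist}(P,\partial A)$. Keep those with $r_P\ge L$. They cover all of space except a set $Z\subseteq\{\delta\le2L\}$, and $|Z|\le k^\zeta\log^Ck$.

A *type* is a product of a kept cube $P$ with $r_P\le\Delta$ and a mark interval $[(1+\varepsilon)^l,(1+\varepsilon)^{l+1})$ contained in $[1,r_P^{d\lambda}]$. It is *light* if the interval is contained in $[1,r_P^\chi]$. By (7.1), there are $O(N)$ cubes of each size. So there are $O(N\log^2k)$ types.

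For a type $i$, let $X_i$ count its vertices in $\bigcup_QK_Q^+$. Put

$$\nu_i=(1-2\varepsilon)\,\nu(i),\qquad x_i=\min(1,X_i/\nu_i).$$

The vector $x$ takes at most $\exp(O(N\log^3k))=e^{o(s_k)}$ values, so we may fix it.

For $i$ inside $A$ and $j$ outside, let $J_{ij}$ be the infimum of $J\mathbf 1\{\text{length}\le\Delta\}$ over $i\times j$. On $\mathcal A(A)$, no edge of $\mathcal G^\Delta$ joins the counted vertices on the two sides. Given the graphs inside the cells, this has probability at most

$$\exp\Big(-\sum_{i,j}J_{ij}\nu_i\nu_jx_ix_j\Big).\tag{7.2}$$

*The probability of the counts.* For a light type $i$ over the cube $P$, put $x_i'=\max(x_i,\exp(-r_P^{-\chi}))$. For the other types put $x_i'=x_i$. Let $\varphi_i=-\log x_i'$.

In each cell, the resulting function of the mark satisfies $n\int(1-e^{-\varphi})\,\mathrm dF\le CnL^{-\chi}=o(1)$. So Lemma 5.3 applies. Also $X_i=x_i\nu_i$ whenever $\varphi_i>0$. By Markov's inequality and independence of the cells, the vector $x$ has probability at most

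$$\exp\Big(\sum_i\nu_i\big[\varphi_ix_i-(1-x_i')\big]\Big)=\exp\Big(-\sum_i\nu_i\big[H(x_i')+(x_i'-x_i)\varphi_i\big]\Big).\tag{7.3}$$

If $x_i'>x_i$, then $\varphi_i=r_P^{-\chi}$. By Lemma 4.4, this is at least the sum of $J_{ij}\nu_j$ over the types $j$ on the other side. So the terms $(x_i'-x_i)\varphi_i$ pay for replacing $x$ by $x'$ in (7.2). The product of (7.2) and (7.3) is therefore at most $e^{-\Sigma}$, where

$$\Sigma=\sum_i\nu_iH(x_i')+\sum_{i,j}J_{ij}\nu_i\nu_jx_i'x_j' .$$

*Comparison with $\mathcal I$.* Define $f$ on $A\setminus Z$ and $g$ on $A^c\setminus Z$ as follows. They equal $x_i'$ on type $i$. On cubes with $r_P>\Delta$, they equal $\mathbf 1\{w\le r_P^{d\lambda}\}$. At all remaining points they vanish.

The zeros outside the types have entropy $o(s_k)$ by (7.1). Marks in the support of $f$ are at most $Ck$. So by Lemma 4.4, the pairs longer than $\Delta/2$ contribute $O(k\Delta^{-\chi})=o(1)$ to the double integral. For shorter pairs in $i\times j$, we have $J_{\beta/t}\le J_{ij}$ with $t=(1+2\varepsilon)^d(1+\varepsilon)^{1+\sigma}$. Hence

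$$\Sigma\ge(1-2\varepsilon)^2\,\mathcal I_{\beta/t}(A\setminus Z,A^c\setminus Z)-o(s_k).$$

Lemmas 4.3 and 4.2(b) give $\Sigma\ge(1-C\varepsilon)\Phi(k/\theta)$, with $C$ independent of $\varepsilon$. ∎

### 7.2. Proof in cases (ii) and (iii)

It suffices to consider sequences $A_k$ with $\mathbb P(\mathcal A(A_k))\ge e^{-Cs_k}$, and we may pass to subsequences. Put $\tilde A_k=k^{-1/d}A_k$. By (6.1), these sets have bounded volume, and their perimeter is at most $2dK$. By Proposition 6.3, $\liminf|\tilde A_k|\ge1/\rho$. We use standard facts about sets of finite perimeter from [12].

*Compactness.* Let $v_{k,1}\ge v_{k,2}\ge\dots$ be the volumes of $\tilde A_k$ in the unit lattice cubes. The Sobolev inequality in each cube gives $\sum_iv_{k,i}^{(d-1)/d}\le C$. Therefore $\sum_{i>I}v_{k,i}\le CI^{-1/(d-1)}$, uniformly in $k$.

Along a subsequence, the relative position of the $i$th and $i'$th cubes is eventually constant or diverges, for each $i$ and $i'$. Choose one cube from each class with constant relative positions. Compactness in $BV$ then gives translations $y_k^j$ that diverge from one another, and sets $E_j$ of finite perimeter, such that

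$$\tilde A_k-y_k^j\to E_j\ \text{ in }L^1_{\rm loc},\qquad\sum_j|E_j|=\lim|\tilde A_k|\ge1/\rho .\tag{7.4}$$

*Covering.* Fix $\varepsilon>0$, and then a small $\delta>0$. By De Giorgi's structure theorem and the Morse covering theorem [6], we can choose finitely many rotated cubes for finitely many $E_j$ with three properties. The cubes for each $E_j$ are disjoint. Their sides $r_i$ satisfy $\sum r_i^{d-1}\ge\sum_j\operatorname{Per}(E_j)-\varepsilon$. In each cube, $E_j$ differs from the lower half by volume at most $\delta r_i^d$.

Undoing the scaling gives disjoint cubes in $\Lambda$. In each such cube, of side $r\asymp k^{1/d}$, the set $A_k$ differs from the lower half by volume at most $2\delta r^d$.

*Colouring a cube.* Let $\mathcal G'$ be the graph on one of these cubes, with the edges of length at most $r^{1-3d\eta}$. Call a component *small* if it has at most $Ck^{2\eta}$ vertices. Small components have diameter $o(r)$. For large $C$, there are at most $k^{1-2\eta}$ other components, outside a negligible event.

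Colour black the components contained in $U$ and the small components contained in the lower half. Colour the others white. Outside a negligible event, the misplaced vertices are controlled as follows.

- A misplaced black vertex lies in $U\setminus A_k$, which is small by (6.2), or in the set where $A_k$ differs from the lower half.
- A misplaced vertex in a small white component lies within $o(r)$ of the middle plane.
- The other white components avoid the local giants of the cells of $A_k$. By Lemma 6.2, they have $o(k)$ vertices in those cells of $A_k$ that lie inside the cube.

So all but $o(k)$ of the misplaced vertices lie in a deterministic region of volume at most $3\delta r^d$. Outside a negligible event, there are at most $5\delta r^d$ of them. Call $\mathcal S'$ the decreasing event that $\mathcal G'$ has such a colouring.

By Lemma 4.1(a) and the choice of $\eta$, the pairs in the cube longer than $r^{1-3d\eta}$ have price $o(r^{d-1})$. The FKG inequality and isotropy give

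$$\mathbb P(\mathcal S')\le e^{o(r^{d-1})}\,\mathbb P(\mathcal S(r,5\delta))\le e^{-(\mathsf T-\varepsilon)r^{d-1}},$$

if $\delta$ is small and $k$ is large. The events in different cubes are independent. Letting $\varepsilon\to0$ and using the isoperimetric inequality, we obtain

$$\liminf\,-k^{-\zeta}\log\mathbb P(\mathcal A(A_k))\ge\mathsf T\sum_j\operatorname{Per}(E_j)\ge\mathsf T\mathsf P_d\sum_j|E_j|^\zeta\ge\mathsf T\mathsf P_d\,\rho^{-\zeta}.\qquad∎\tag{7.5}$$

## 8. Lower bounds

**Proposition 8.1.** *We have $\mathbb P^0(k<|\mathcal C(0)|<\infty)\ge\exp(-(1+o(1))\Psi(k))$.*

### 8.1. Proof in case (i)

Fix $\varepsilon>0$. Let $\vartheta_S(w)$ be the probability that the cluster of an added point of mark $w$ has more than $S$ vertices or contains a mark above $S$. By (U), we can choose $S$ with $\vartheta_S\le(1+\varepsilon)\vartheta$. Then choose a large constant $L$ with

$$SL^{-\chi}\le\varepsilon\vartheta(1)^2,\qquad\vartheta(L^\chi)\ge1-\varepsilon .$$

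Constants multiplying $\varepsilon$ in this subsection do not depend on $\varepsilon$.

*A thinning function.* Let $V=(1+\varepsilon)k/\theta$. Take a ball $B$ with $|B|\ge V$ and a pair of functions whose cost in $\mathcal I(B,B^c)$ is at most $(1+\varepsilon)\Phi(V)$. Regard the pair as a single function $f$ on $\mathbb X$. By Lemma 4.2(a), $|B|\le k^2$ and $|\partial B|=o(\Phi(V))$. Let $\delta(x)=\operatorname{dist}(x,\partial B)$. We modify $f$ in three steps.

1. Set $f=0$ where $\delta<L$ or $w>\delta^{d\lambda}$. This costs $O(|\partial B|)$.
2. Call a point *light* if $\delta\ge L$ and $w\le\delta^\chi$. At a light point, the integral of $Jf$ over the other side is at most $L^{-\chi}$, by Lemma 4.4. Since $H(s)+s\psi$ decreases on $[0,e^{-\psi}]$, raising $f$ to at least $\exp(-L^{-\chi})$ at light points does not increase the cost.
3. Set $f=1$ at light points. This multiplies the double integral by at most $\exp(2L^{-\chi})$.

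Now $f<1$ only where $\delta<L$ or $\vartheta\ge1-\varepsilon$. Therefore

$$\int H(f)\,\mathrm d\mu+\Xi\le(1+C\varepsilon)\Phi(V),\qquad\Xi:=\int_B\int_{B^c}J(u,v)f(u)f(v)\,\mathrm d\nu\,\mathrm d\nu .\tag{8.1}$$

Let $\mathcal G_0$ be $\mathcal G$ without the edges that cross $B$. Let $\mathbb Q$ be the law of $\mathcal G_0$ when the vertex intensity is $f\mu$. Its relative entropy with respect to $\mathbb P$ is $\int H(f)\,\mathrm d\mu$.

Let $\mathcal L$ be the event that $\mathcal G_0$ has a component of more than $k$ vertices in $B$. Away from a thin shell at $\partial B$, the thinning does not affect marks at most $M$. So by Lemma 5.2, with $\varepsilon_0$ small, all cells there are good with high probability. Hence $\mathbb Q(\mathcal L)\to1$.

*Separation.* Call a component of $\mathcal G_0$ *small* if it has at most $S$ vertices and all its marks are at most $S$. Suppose that no crossing edge joins two non-small components, and that every small component has at most one crossing edge. Then small components are dead ends, and every non-small component in $B$ lies in a finite cluster of $\mathcal G$.

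Let $\psi_u$ be the sum of $J(u,v)$ over the vertices $v$ on the other side from $u$. We use Harris' inequality, the bound $\mathbb P(\mathrm{Poi}(s)\le1)\ge e^{-s^2/2}$, and the Cauchy–Schwarz inequality within each small component. They show that, given $\mathcal G_0$, the two conditions hold with probability at least $e^{-Z}$, where

$$Z=\sum_{\substack{u\in B,\ v\notin B\\ \text{both in non-small components}}}J(u,v)+\frac S2\sum_{u:\,w_u\le S}\psi_u^2 .$$

Under $\mathbb Q$ the two sides are independent. An added point of mark $w$ lies in a non-small component with probability at most $\vartheta_S(w)$. So the first sum has mean at most $(1+\varepsilon)^2\Xi$. By Lemma 4.4, the second term has mean at most

$$\frac S2\int_{\{w\le S\}}f\Big[\Big(\int Jf\,\mathrm d\mu\Big)^2+\int J^2f\,\mathrm d\mu\Big]\mathrm d\mu\le2SL^{-\chi}\vartheta(1)^{-2}\,\Xi\le2\varepsilon\Xi ,$$

where the inner integrals are over the other side.

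Apply the Gibbs variational inequality to $\mathbb Q(\cdot\mid\mathcal L)$. Together with (8.1), it gives

$$-\log\mathbb E[\mathbf 1_{\mathcal L}e^{-Z}]\le\frac{\int H(f)\,\mathrm d\mu+\mathbb E_{\mathbb Q}Z+1}{\mathbb Q(\mathcal L)}-\log\mathbb Q(\mathcal L)\le(1+C\varepsilon)\Phi(V).$$

We conclude by (2.4) and Lemma 4.2(b). ∎

### 8.2. Proof in cases (ii) and (iii)

**Lemma 8.2** (Gluing). *For $\varepsilon>0$ and large $R$, the probability that no path joins $B_{(1-\varepsilon)R}$ to $B_{(1+\varepsilon)R}^c$ is at least $\exp(-(\mathsf T+C\varepsilon)|\partial B_R|)$, with $C$ independent of $\varepsilon$.*

*Proof.* By Lemma 4.1(b), choose $R_0$ so that the pairs of length at least $R_0$ crossing any convex set of diameter $R'\ge R_0$ have price at most $\varepsilon R'^{d-1}$. Choose a small $\delta$ with $R_0\sqrt\delta\log(R_0/\varepsilon)\le\varepsilon$. Then fix a large $r$ with $\mathbb P(\mathcal S(r,\delta))\ge\exp(-(\mathsf T+\varepsilon)r^{d-1})$.

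*One cube.* Consider the double slabs $\{x\in Q_r:\ell-R_0<|x_d|\le\ell\}$, where $\ell$ is a multiple of $R_0$ in $[\sqrt\delta r,2\sqrt\delta r]$. On $\mathcal S(r,\delta)$, one of them contains at most $j=2R_0\sqrt\delta\,r^{d-1}$ misplaced vertices. For some deterministic $\ell$, this happens with probability at least $\mathbb P(\mathcal S(r,\delta))/r$.

Let $\mathcal S^*$ be the decreasing event that some colouring of $Q_r$ has no misplaced vertex in this double slab. Delete each vertex of the double slab independently with probability $\varepsilon/R_0$. The thinned graph satisfies $\mathcal S^*$ with probability at least $(\varepsilon/R_0)^j\,\mathbb P(\mathcal S(r,\delta))/r$. The deleted vertices form an independent Poisson process of mass $2\varepsilon r^{d-1}$. Requiring this process to be empty gives

$$\mathbb P(\mathcal S^*)\ge\exp\big(-(\mathsf T+6\varepsilon)r^{d-1}\big).$$

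*The sphere.* As $R\to\infty$, place $(1-o(1))|\partial B_R|/r^{d-1}$ disjoint copies of $Q_r$ with their middle planes within $o(1)$ of $\partial B_R$ and their upper halves pointing outwards. To do so, tile the tangent planes of patches of diameter $R^{1/3}$. Let $T_i$ be the part $\{|x_d|\le\ell\}$ of the $i$th copy. Require the following decreasing events.

1. The event $\mathcal S^*$ holds in every copy.
2. No edge of length at least $R_0$ crosses $B_R$ or any $T_i$.
3. No vertex of $T_i$ is within $R_0$ of its lateral faces, and no vertex outside $\bigcup T_i$ is within $R_0$ of $\partial B_R$.

The second and third events each have probability at least $e^{-C\varepsilon|\partial B_R|}$. By FKG, the intersection has the stated probability.

On the intersection, colour the vertices of each $T_i$ as in $\mathcal S^*$. Colour the other vertices black inside $B_R$ and white outside. By the second event, no edge of length at least $R_0$ has ends of different colours. By the third, a shorter edge outside $\bigcup T_i$ does not cross $B_R$. A shorter edge that leaves some $T_i$ starts in the double slab, where the colours are correct, and it ends in the same half of the same cube. So every edge joins vertices of the same colour. This separates the two sets. ∎

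Choose $R$ so that $B'=B_{(1-2\varepsilon)R}$ has volume $(1+\varepsilon)k/\rho$. For a finite set $\mathcal U$ of points in $B'$, let $\mathcal N(\mathcal U)$ be the expected number of its neighbours outside $B_{(1-\varepsilon)R}$. The function $\mathcal N$ is subadditive. Let $\mathcal L$ be the event that the graph on $B'$ has a component of more than $k$ vertices.

Suppose that no edge joins $B'$ to $B_{(1-\varepsilon)R}^c$, and that the event of Lemma 8.2 holds in the graph with $B'$ deleted. Then every cluster meeting $B'$ is finite. Given the graph on $B'$, both events are decreasing. By FKG and (2.4),

$$\mathbb P^0(k<|\mathcal C(0)|<\infty)\ge|B'|^{-1}e^{-(\mathsf T+C\varepsilon)|\partial B_R|}\;\mathbb E\big[\mathbf 1_{\mathcal L}\,e^{-\mathcal N(\mathcal V\cap B')}\big].$$

It remains to show that the last expectation is $e^{-o(k^\zeta)}$. By (4.1) and Lemma 4.1(a),

$$\mathbb Ee^{-\mathcal N(\mathcal V\cap B')}=e^{-o(k^\zeta)}.\tag{8.2}$$

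*Case (ii).* Use Lemma 5.2 for a grid of cubes of volume $\varepsilon'k$, with $\varepsilon'$ and $\varepsilon_0$ small. If all cubes $Q$ with $3Q\subseteq B'$ are good, then $\mathcal L$ holds. So $\mathbb P(\mathcal L^c)\le Ce^{-ck^\zeta}$, and (8.2) finishes the proof.

*Case (iii).* If $\alpha=\infty$, we bound $\mathrm p$ from above using a finite $\alpha$ for which still $\zeta_{\rm hub}<\zeta$, and we define $q$ and $b$ with that value. Put $m=k^{\zeta_{\rm hub}}$ and $w=k/m=m^b$. Here a *hub* is a vertex of $B'$ with mark in $[w,2w]$.

Take a grid of side $s$, where $(2\sqrt d\,s)^d=\beta w$. It has $O(m)$ cubes inside $B'$, and they cover all but $o(k)$ of its volume. Require each of these cubes to contain exactly $T=\lceil\log^2k\rceil$ hubs, and require that there be no other hubs. This has probability $\exp(-O(m\log^3k))$.

The other vertices are independent of the hubs. Except with probability $e^{-ck}$, between $k+1$ and $2k$ of them lie in the cubes. Given the vertices, any two of them in equal or face-adjacent cubes have a common neighbour with probability at least $1-(1-p^2)^{T-2}$. So $\mathcal L$ has conditional probability at least $1/2$. By (8.2) and subadditivity, it remains to bound $\mathcal N(\text{hubs})$.

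Put $X=\kappa(w,W)\,m^{1/\alpha}/k$. There are $O(m\log^2k)$ hubs, and every $y\notin B_{(1-\varepsilon)R}$ is at distance at least $c\|y\|$ from each of them. Hence

$$\mathcal N(\text{hubs})\le C\log^2k\int_{ck}^\infty\mathbb E\min\big(1,(kX/z)^\alpha\big)\,\mathrm dz\le Ck\log^2k\;\mathbb E\min(X,X^\alpha).$$

We use the identity $w^q=m^{1-1/\alpha}$.

- The part $W>w$ contributes at most $\mathbb E[X;W>w]\le Cw^{\sigma-a-q}\le C/w$.
- On $\{W\le w\}$ we have $X=W^\sigma w^{-q}$. If $q\le1$, then $\min(X,X^\alpha)\le X^{1/q}$. Since $\sigma/q\le a$, this part contributes at most $C(\log k)/w$.
- If $q>1$, then $\sigma>a$, and $\mathbb E[X;W\le w]\le Cw^{\sigma-a-q}=C/w$.

Thus $\mathcal N(\text{hubs})=O(m\log^3k)=o(k^\zeta)$. This completes the proof of Proposition 8.1. ∎

## 9. Proofs of main results

*Proof of Theorem 2.1.* Lemma 6.1, the count of droplets in Section 6.2 and Proposition 7.1 give $\mathbb P^0(|\mathcal C(0)|=j)\le e^{-(1-o(1))\Psi(j)}$. The function $\Psi$ is non-decreasing and at least $cj^\zeta$. So, for large $k$,

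$$\sum_{j>k}e^{-(1-\varepsilon)\Psi(j)}\le e^{-(1-2\varepsilon)\Psi(k)}\sum_{j>k}e^{-\varepsilon\Psi(j)}\le e^{-(1-2\varepsilon)\Psi(k)} .$$

Proposition 8.1 gives the matching lower bound. ∎

*Proof of Theorem 2.3.* By Theorem 2.1 and the summation above, it suffices to find $c>0$ with

$$\mathbb P^0\big(|\mathcal C(0)|=k,\ \mathcal C(0)\text{ is not }\varepsilon\text{-round}\big)\le e^{-(1+c)\Psi(k)}$$

for large $k$. Suppose there is no such $c$. Then, along a subsequence, there are droplets $A_k$ for which $\mathcal A(A_k)$ occurs with a candidate that is not $\varepsilon$-round, with probability at least $e^{-(1+o(1))\Psi(k)}$.

Equality must then hold throughout (7.5). So there is only one non-trivial $E_j$, and it is a ball of volume $1/\rho$. By (7.4), translates of $\tilde A_k$ converge to this ball in $L^1$.

Divide the ball into finitely many pieces of small diameter, and take $\varepsilon_0$ small in terms of $\varepsilon$. If $\rho=\theta$, the good cells give $U$ a density at least $\theta-\varepsilon_0-o(1)$ in each piece. If $\rho=1$, then outside a negligible event $U$ has at most $\varepsilon_0k$ vertices outside the ball, by (6.2), and density at most $1+\varepsilon_0$ in each piece. Since $|U|=k$, in both cases $U$ is $\varepsilon$-round. This is a contradiction. ∎

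*Proof of Theorem 2.2.* Let $B$ be the ball of volume $V$. It suffices to show that $\mathcal I(B,B^c)\sim IV^\zeta$. Put $\gamma=(1-\zeta)/a$.

If $\alpha<\infty$, the pairs with $\mathrm p>\varepsilon$ are possible edges of a threshold model with a larger $\beta$. By Lemma 4.1 for that model, those that cross $B$ have price

$$O\big(V^{\max(1-a/(1+\sigma),\,(d-1)/d)}\log^3V\big)=o(V^\zeta).$$

So in upper bounds we may replace $J$ by $J_\infty/(1-\varepsilon)$. In lower bounds we use $J\ge\mathrm p$. Near-minimizers have entropy $o(V)$. After shrinking space by $V^{1/d}$, they therefore converge to $1$ in measure on sets of bounded location and mark. Note also that $G(x)\asymp\operatorname{dist}(x,\partial\mathsf B)^{-d(\alpha-1)}$ near the sphere, and $G(x)\asymp\|x\|^{-\alpha d}$ at infinity.

*Low–low.* Here $\alpha<\min(a,1+1/d)$ and $(1+\sigma)\alpha<2a$, so $I_{\rm ll}$ is finite. The choice $f=g=1$ gives the upper bound. Fatou's lemma gives the lower bound.

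*High–low.* Here $\sigma\alpha<a<\alpha$ and $d(\alpha-1)a<\alpha$, so $I_{\rm hl}$ is finite. We use the identity $\min_s(H(s)+s\psi)=1-e^{-\psi}$, attained at $s=e^{-\psi}$. Write a point as $(V^{1/d}x,V^\gamma w)$, and put

$$\psi(x,w)=p\beta^\alpha\,\mathbb E[\vartheta(W)W^{\sigma\alpha}]\,w^\alpha G(x).$$

For the upper bound, charge each pair to its point of higher mark, and bound the test function at the other point by $1$. Choosing the test function $\exp(-\psi/(1-\varepsilon))$ gives cost at most $V^\zeta\int(1-e^{-\psi/(1-\varepsilon)})\,\mathrm d\nu_\infty$.

For the lower bound, keep only the entropy of marks above $S$ and the pairs with exactly one mark above $S$. Minimize pointwise at the high marks, apply Fatou's lemma, and let $S\to\infty$. This gives $(1-o(1))V^\zeta\int(1-e^{-\psi})\,\mathrm d\nu_\infty$.

Finally, $\int_0^\infty(1-e^{-sw^\alpha})\,aw^{-a-1}\mathrm dw=\Gamma(1-a/\alpha)s^{a/\alpha}$. So $\int(1-e^{-\psi})\,\mathrm d\nu_\infty=I_{\rm hl}$.

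*High–high.* In the same coordinates, $V^{-\zeta}\mathcal I(B,B^c)$ is the functional (2.1) for $\mathsf B$, with the measure

$$\vartheta(V^\gamma w)\,\mathbf 1\{w\ge V^{-\gamma}\}\,\nu_\infty\ \uparrow\ \nu_\infty$$

and the kernel $V^\zeta J\ge\min(pV^\zeta,J_\infty)$.

Using near-minimizers of the limiting problem as test functions gives $\limsup\le I_{\rm hh}$. Conversely, take weak-$*$ limits of near-minimizers along a subsequence. On compact sets, the entropy is lower semicontinuous by convexity, and the double integral with a bounded kernel converges. Exhausting the space and removing the bound on the kernel gives $\liminf\ge I_{\rm hh}$.

The constant $I_{\rm hh}$ is positive by Lemma 4.2(a). It is finite by Theorem 2.1 and the bound $\mathbb P^0(k<|\mathcal C(0)|<\infty)\ge\exp(-Ck^\zeta)$, which is [7, Theorem 2.1(i)] in this phase. ∎

*Proof of Theorem 1.1.* Let $\sigma=1$ and $a\in(1,2)$. Then $\zeta_{\rm hh}=\zeta_{\rm GIRG}$ and $q=\max(1/\alpha,1/a)$. Moreover, $\zeta_{\rm hl}\le\zeta_{\rm ll}$ if $\alpha\le a$, and $\zeta_{\rm hl}<\zeta_{\rm hh}$ if $\alpha>a$. The inequality $\zeta_{\rm hub}<\frac{d-1}d$ is equivalent to $(d-1)(1-1/\alpha)>q$. Now apply Theorems 2.1 and 2.2. ∎
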